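\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\mathfrak{m}}}
\newcommand{\LL}{\mathrm{L}\Lambda_{\mathfrak{m}}}
\newcommand{\ot}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\amp}{amp}
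\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcdim}{lc.dim}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\flatdim}{flatdim}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\chr}{char}

\begin{document}

\begin{center}
{\large\bf Intersection Theorem for DG-modules without finite generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\begin{quote}
Let $A$ be a commutative noetherian local DG-ring. The Intersection Theorem bounds the top degree of the local cohomology of a DG-module $Y$ in terms of that of $X\ot_AY$, where $X$ has finite projective dimension and $Y$ has finitely generated cohomology. We determine what happens when $X$ is perfect and the finiteness of $Y$ is dropped. The theorem remains true in positive characteristic. In mixed characteristic it holds with an error of one, and this error occurs. In equal characteristic zero it fails by an arbitrarily large amount, already for free complexes of length two over local rings. We also extend the theorem for DG-modules of finite flat dimension in all characteristics. Applications to the New Intersection Theorem and to amplitude inequalities are given.
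\end{quote}

\section{\bf Introduction}

Let $R$ be a commutative noetherian local ring and $M,N$ nonzero finitely generated $R$-modules. The Intersection Theorem (IT) of Peskine and Szpiro \cite{PS}, Hochster \cite{H} and Roberts \cite{R} is the inequality
\[
\dim_RN\leq\dim_R(M\otimes_RN)+\projdim_RM. \tag{$\dag$}
\]
Ma \cite{Ma} has shown that $\projdim_RM$ cannot be lowered to the grade of $M$. The finiteness hypotheses, on the other hand, have been weakened several times. Foxby \cite{F} allowed $M$ to be a complex of finite flat dimension whose cohomology need not be finitely generated. Christensen, Ferraro and Holm \cite{CFH} sharpened his result, replacing Krull dimension by the top degree of local cohomology. In both papers $N$ has finitely generated cohomology, and this is the hypothesis that we study.

We work over DG-rings. \textbf{Throughout, $(A,\m,\kappa)$ is a commutative non-positive noetherian local DG-ring.} This means that $\HH^0(A)$ is a noetherian local ring with maximal ideal $\m$ and residue field $\kappa$, and that each $\HH^i(A)$ is finitely generated over it. The cohomology of $A$ may be unbounded. We write $\D(A)$ for the derived category. The superscripts $-$, $+$, $\mathrm b$ indicate that the cohomology is bounded above, bounded below or bounded, and the subscript $\mathrm f$ that it is degreewise finitely generated. The numbers $\sup Y$ and $\inf Y$ are the extreme degrees of $\HH(Y)$, and $\amp Y=\sup Y-\inf Y$. Homological dimensions are those of \cite{BSSW,Y}. For $X,Y\in\D^-(A)$ put
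\begin{gather*}
\lcdim_AY=\sup\{\dim_{\HH^0(A)}\HH^i(Y)+i\mid i\in\ZZ\},\\
\cd_AY=\sup\RG(Y),\qquad \fd_\kappa X=-\inf(\kappa\ot_AX).
\end{gather*}
One has $\cd_AY\leq\lcdim_AY$, with equality for $Y\in\D^-_{\mathrm f}(A)$ by \cite[Theorem 2.15]{S3}. Also $\fd_\kappa X\leq\flatdim_AX$, and $\fd_\kappa X=\projdim_AX$ for $X\in\D^-_{\mathrm f}(A)$; see \cite[Section 2]{Mi}.

Yang \cite[Theorem 3.1]{Y} proved the following DG-version of IT. Suppose that $\amp A<\infty$, that $X\in\D^-(A)$ has finite flat dimension and finite depth, and that $0\not\simeq Y\in\D^-_{\mathrm f}(A)$. Then
\[
\lcdim_AY\leq\lcdim_A(X\ot_AY)+\flatdim_AX. \tag{$\ddag$}
\]
Ferraro and Nason carried the local cohomology form of IT and its dual over to DG-rings with bounded cohomology; see \cite{FN} and their earlier work described there. They too take $Y$ with finitely generated cohomology.

For general $Y$ the left side of $(\ddag)$ is too large, as one sees by taking the fraction field of a local domain. The natural statement is
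\[
\cd_AY\leq\cd_A(X\ot_AY)+\fd_\kappa X, \tag{$\star$}
\]
which implies $(\ddag)$ when $Y\in\D^-_{\mathrm f}(A)$. We show that its validity depends on the characteristic. Consider the least constant $\varepsilon$ such that
\[
\cd_AY\leq\cd_A(X\ot_AY)+\projdim_AX+\varepsilon
\]
for all $A$ of a given type, all $0\not\simeq X\in\D^-_{\mathrm f}(A)$ of finite projective dimension, and \emph{all} $Y\in\D^-(A)$. It is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c}
type of $A$ & $\varepsilon$\\ \hline
$\chr\HH^0(A)>0$ & $0$\\
$\chr\HH^0(A)=0$ and $\chr\kappa=p>0$ & $1$\\
$\chr\kappa=0$ & $\infty$
\end{tabular}
\end{center}

The sections are arranged as follows.

Section 2 collects the facts on tensor products, local cohomology and Schur functors that we use. In Section 3 we prove the upper bounds in the table (see Theorem \ref{main}). The same theorem gives $(\star)$ in every characteristic, without finite generation of $X$, as soon as a specified finite set of local cohomology modules of $Y$ are artinian. This contains $(\ddag)$. We then construct the examples which give the lower bounds (see Theorem \ref{sharp}). Finally we prove $(\star)$ with neither $X$ nor $Y$ finitely generated, up to an error that depends only on $\HH^0(A)$ (see Proposition \ref{diagonal}). One case is left open: we do not know whether the first two rows of the table persist when neither $X$ nor $Y$ has finitely generated cohomology.

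In Section 4 we deduce a New Intersection Theorem with arbitrary coefficients, and amplitude inequalities for arbitrary bounded $Y$, when $\chr\kappa>0$. We also show that Iversen's amplitude inequality \cite{I} does not extend to the tensor product of a perfect complex with a derived complete complex (see Corollary \ref{iversen}).

\section{\bf Preliminaries and some facts}

This section fixes the tools for the proofs in Section 3.

\vspace{1.5mm}
{\bf Tensor products.} For nonzero $T,T'\in\D^-(A)$ one has $\sup(T\ot_AT')\leq\sup T+\sup T'$, and the cohomology in degree $\sup T+\sup T'$ is the tensor product over $\HH^0(A)$ of the two top cohomology modules. Hence for every quotient ring $R$ of $\HH^0(A)$,
\begin{equation}\label{top}
\sup(R\ot_AT)\leq\sup T,\quad\text{with equality if }R\otimes_{\HH^0(A)}\HH^{\sup T}(T)\neq0.
\end{equation}
Every object of $\D^-_{\mathrm f}(A)$ has a bounded above semi-free resolution with finitely many basis elements in each degree \cite[Section 1]{Ye}. Smart truncations are denoted by $\tau^{\leq i}$ and $\tau^{\geq i}$.

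\vspace{1.5mm}
{\bf Local cohomology.} A module is \emph{torsion} if each of its elements is killed by a power of $\m$. A DG-module $T$ is \emph{torsion} if its cohomology modules are, or equivalently if $\RG(T)\simeq T$. The functor $\RG$ is given by tensoring with a telescope complex \cite{S2}, so
\begin{equation}\label{smash}
\RG(X\ot_AY)\simeq X\ot_A\RG(Y).
\end{equation}
We write $\HH^i_\m(Y)=\HH^i(\RG(Y))$. For $Y\in\D^-_{\mathrm f}(A)$ this module is artinian, because it has a finite filtration by subquotients of the modules $\HH^j_\m(\HH^{i-j}(Y))$.

\begin{lem}\label{torsion}
Let $X,T\in\D^-(A)$ with $T$ torsion.

$(1)$ One has $\sup(X\ot_AT)\leq\sup(\kappa\ot_AX)+\sup T$.

$(2)$ Suppose that $\fd_\kappa X=0$. Then $\HH^0(X\ot_A-)$ preserves injections of torsion $\HH^0(A)$-modules. If $T$ is bounded, then $\inf(X\ot_AT)=\inf T$.
\end{lem}
\begin{proof}
Let $N$ be a torsion module. If $\HH^i(\kappa\ot_AX)=0$, then $\HH^i(X\ot_AN)=0$. This follows by induction when $N$ has finite length, and by taking a filtered colimit in general.

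(1) For bounded $T$, use the above and induction on $\amp T$. The general case follows because $\sup(X\ot_A\tau^{\leq-j}T)\leq\sup X-j$ for all $j$.

(2) The first assertion holds because $\HH^{-1}(X\ot_AN)=0$ for all torsion modules $N$. A nonzero torsion module $N$ contains $\kappa$, so $\inf(X\ot_AN)=0$. Induction on $\amp T$ gives the second assertion.
\end{proof}

The next lemma says that $\sup(L\ot_RT)$ depends on $L$ only through the numbers $\sup L_\p$. It is a tensor product form of the description of aisles in \cite{AJS}; see also \cite{DY} and \cite[Lemma 2.3]{Y}. We include a direct proof.

\begin{lem}\label{support}
Let $R$ be a commutative noetherian ring, $L\in\D^-_{\mathrm f}(R)$ and $T\in\D^-(R)$. Then
\[
\sup(L\ot_RT)=\sup\{\sup L_\p+\sup(R/\p\ot_RT)\mid\p\in\Spec R\}.
\]
\end{lem}
\begin{proof}
Put $t(\p)=\sup(R/\p\ot_RT)$ and fix an integer $h$. We show that $\sup(L\ot_RT)<h$ if and only if $\sup L_\p+t(\p)<h$ for all $\p$.

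Assume the second condition. The module $\HH^i(L)$ has a finite filtration with quotients $R/\p$ such that $\sup L_\p\geq i$. Thus $\sup(\HH^i(L)[-i]\ot_RT)<h$ for all $i$, and so $\sup(\tau^{\geq-j}L\ot_RT)<h$ for all $j$. For large $j$ also $\sup(\tau^{\leq-j-1}L\ot_RT)<h$. The first condition follows.

Now assume the first condition, and suppose that $\p$ is maximal among the primes with $\sup L_\p+t(\p)\geq h$. Put $a=\sup L_\p$ and $\bar R=R/\p$. Let $F$ be a bounded above complex of finitely generated free $\bar R$-modules representing $\bar R\ot_RL$. Then $\sup(F\ot_RT)<h$.

Let $k(\p)$ be the fraction field of $\bar R$. By Nakayama's lemma $\HH^a(k(\p)\otimes_{\bar R}F)\neq0$, so $k(\p)[-a]$ is a direct summand of the complex $k(\p)\otimes_{\bar R}F$. Clearing denominators gives chain maps
\[
\bar R[-a]\longrightarrow F\longrightarrow\bar R[-a]
\]
whose composite is multiplication by some $0\neq g\in\bar R$. Hence $g$ kills $\HH^i(\bar R[-a]\ot_RT)$ for $i\geq h$.

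The module $\bar R/g\bar R$ has a finite filtration with quotients $R/\q$, where $\q\supsetneq\p$. For these primes $a+t(\q)\leq\sup L_\q+t(\q)<h$, by the choice of $\p$. Hence $g$ acts surjectively on $\HH^i(\bar R[-a]\ot_RT)$ for $i\geq h$. These modules therefore vanish, and $a+t(\p)<h$. This is a contradiction.
\end{proof}

By duality, the following lemma is a reformulation of the IT of \cite{CFH}. Its proof is the usual one with big Cohen--Macaulay modules. By Hochster \cite{H} and Andr\'e \cite{An}, every complete noetherian local domain has a module $B$ with $B\neq\m B$ on which a system of parameters is a regular sequence.

\begin{lem}\label{artinian}
Let $(R,\m,\kappa)$ be a noetherian local ring and $X\in\D^-(R)$ with $\fd_\kappa X=0$. If all cohomology modules of $T\in\D^-(R)$ are artinian, then $\sup(X\ot_RT)\geq\sup T$.
\end{lem}
\begin{proof}
We may assume that $T\not\simeq0$ and, by faithful flatness, that $R$ is complete. Let $E$ be the injective hull of $\kappa$ and $D$ a normalized dualizing complex. Then $\Hom_R(T,E)$ is in $\D^+_{\mathrm f}(R)$, so $L=\RHom_R(\Hom_R(T,E),D)$ is in $\D^-_{\mathrm f}(R)$. Local duality and Matlis duality give $\RG(L)\simeq T$.

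Apply Lemma \ref{support} to $L$ and $\RG(R)$. It gives a prime $\p$ with $\sup T=\sup L_\p+e$, where $e=\dim R/\p$. Let $B$ be a big Cohen--Macaulay $R/\p$-module. Then $\RG(B)\simeq N[-e]$ for a nonzero torsion module $N$, and
\[
B\ot_{R/\p}\bigl(R/\p\ot_R\RG(X)\bigr)\simeq X\ot_RN[-e].
\]
The right side has nonzero cohomology in degree $e$ by Lemma \ref{torsion}(2). Therefore $\sup(R/\p\ot_R\RG(X))\geq e$. A second use of Lemma \ref{support} yields
\[
\sup(X\ot_RT)=\sup(L\ot_R\RG(X))\geq\sup L_\p+e=\sup T.\qedhere
\]
\end{proof}

\vspace{1.5mm}
{\bf Schur functors.} A sequence $\alpha\in\ZZ^r$ is \emph{dominant} if $\alpha_1\geq\cdots\geq\alpha_r$. We put $|\alpha|=\sum_u\alpha_u$. For a vector bundle $\mathcal E$ of rank $r$, let $\nabla_\alpha(\mathcal E)$ be the bundle associated with the induced $\mathrm{GL}_r$-module of highest weight $\alpha$. For example, $\nabla_{(t,0,\dots,0)}(\mathcal E)=\mathrm{Sym}^t\mathcal E$. Let
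\[
\mathcal C(\mathcal E)=\mathrm{Sym}(\mathcal E^{\oplus r})[1/\det]
\]
be the sheaf of functions on the bundle of isomorphisms $\mathcal E\to\OO^r$. It is $\ZZ$-graded, with $\mathcal E^{\oplus r}$ in degree one. We need three classical facts.

\smallskip
(S1) The sheaf $\mathcal C(\mathcal E)_i$ is the union of an ascending sequence of subbundles, with one successive quotient for each dominant $\alpha$ with $|\alpha|=i$. That quotient is a finite direct sum of copies of $\nabla_\alpha(\mathcal E)$. This comes from the good filtration of $\ZZ[\mathrm{GL}_r]$, see \cite[II.4.20 and Chapter II.B]{J}. Equivalently, it is the Cauchy filtration of \cite{ABW} with the determinant inverted.

\smallskip
For the other two, let $V$ be a field or a discrete valuation ring. Let $G_V$ be the Grassmannian over $V$ with tautological sequence $0\to\mathcal S\to\OO^{2r}\to\mathcal Q\to0$, where $\mathcal S$ and $\mathcal Q$ have rank $r$. For dominant $\alpha,\beta\in\ZZ^r$ put
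\[
\mathcal E_{\alpha,\beta}=\nabla_\alpha(\mathcal Q)\otimes\nabla_\beta(\mathcal S).
\]
By Kempf's vanishing theorem, its cohomology is that of the line bundle of weight $(\alpha,\beta)\in\ZZ^{2r}$ on the full flag scheme.

\smallskip
(S2) If $\alpha_r\geq\beta_1$, then $\HH^\ell(G_V,\mathcal E_{\alpha,\beta})=0$ for $\ell>0$. If $\alpha_r<\beta_1$ and $k$ is any field, then $\HH^0(G_k,\mathcal E_{\alpha,\beta})=0$. See \cite[II.2.6, II.4.5 and II.8.8]{J}.

\smallskip
(S3) (Bott's theorem \cite[Corollary 4.1.9]{W1}.) Let $K$ be a field of characteristic zero. Put $a_u=\alpha_u+2r-u$ and $b_v=\beta_v+r-v$ for $1\leq u,v\leq r$. If $\HH^\ell(G_K,\mathcal E_{\alpha,\beta})\neq0$, then these $2r$ integers are distinct, and $\ell$ is the number of pairs $(u,v)$ with $a_u<b_v$.

\section{\bf Intersection Theorem}

Here we prove the inequalities announced in the introduction and show that they are best possible. The main theorem comes first. Its second part uses the Frobenius functor on free complexes, a technique due to Peskine and Szpiro \cite{PS}.

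\begin{thm}\label{main}
Let $X,Y\in\D^-(A)$, and assume that $\kappa\ot_AX$ is bounded and nonzero. Put $n=\amp(\kappa\ot_AX)$ and $s=\cd_AY$, and assume that $s>-\infty$.

$(1)$ If $\HH^i_\m(Y)$ is artinian for $s-n<i<s$, then
\[
\cd_AY\leq\cd_A(X\ot_AY)+\fd_\kappa X.
\]

$(2)$ If $X\in\D^-_{\mathrm f}(A)$ and $\HH^0(A)$ has positive characteristic, then
\[
\cd_AY\leq\cd_A(X\ot_AY)+\projdim_AX.
\]
More generally, this holds if $X\in\D^-_{\mathrm f}(A)$, $\chr\kappa=p>0$ and $\HH^s_\m(Y)\neq p\HH^s_\m(Y)$.

$(3)$ If $X\in\D^-_{\mathrm f}(A)$ and $\chr\kappa=p>0$, then
\[
\cd_AY\leq\cd_A(X\ot_AY)+\projdim_AX+1.
\]
\end{thm}
\begin{proof}
Shift $X$ so that $\fd_\kappa X=0$. Then $\sup(\kappa\ot_AX)=n$. The DG-module $T=\RG(Y)[s]$ is torsion and $\sup T=0$. By \eqref{smash}, we must show that $\sup(X\ot_AT)\geq0$ in (1) and (2), and that $\sup(X\ot_AT)\geq-1$ in (3).

(1) Put $n'=\max\{n,1\}$. Lemma \ref{torsion}(1) gives $\sup(X\ot_A\tau^{\leq-n'}T)\leq0$. Hence the map
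\[
\HH^i(X\ot_AT)\longrightarrow\HH^i(X\ot_A\tau^{\geq1-n'}T)
\]
is surjective for $i\geq0$. Replacing $T$ by $\tau^{\geq1-n'}T$, we may assume that $T$ is bounded and that $\HH^i(T)$ is artinian for all $i<0$.

Suppose first that $\HH^0(T)$ is artinian too, and put $R=\HH^0(A)$. As $R$ has a semi-free resolution over $A$ with finitely many basis elements in each degree, the cohomology modules of $R\ot_AT$ are artinian. By \eqref{top} and Lemma \ref{artinian},
\[
\sup(X\ot_AT)=\sup\bigl((R\ot_AX)\ot_R(R\ot_AT)\bigr)\geq\sup(R\ot_AT)=0.
\]

Suppose now that $\HH^0(T)$ is not artinian. Being torsion, it has a socle of infinite dimension over $\kappa$. This socle is the middle term of the exact sequence
\[
\Hom_{\D(A)}(\kappa,T)\longrightarrow\Hom_{\D(A)}(\kappa,\HH^0(T))\longrightarrow\Hom_{\D(A)}(\kappa,(\tau^{\leq-1}T)[1]).
\]
The last term is killed by $\m$. It is also artinian, because $\kappa$ has a semi-free resolution with finitely many basis elements in each degree. So it has finite dimension. Hence some morphism $\kappa\to T$ induces an injection $\kappa\to\HH^0(T)$. By Lemma \ref{torsion}(2), the composite
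\[
0\neq\HH^0(X\ot_A\kappa)\longrightarrow\HH^0(X\ot_AT)\longrightarrow\HH^0(X\ot_A\HH^0(T))
\]
is injective. Therefore $\HH^0(X\ot_AT)\neq0$.

(2) If $\HH^0(A)$ has positive characteristic, then $p=\chr\kappa$ is nilpotent in it. So in either case $\HH^0(T)\neq p\HH^0(T)$. Put $R=\HH^0(A)/(p)$ and $\bar T=R\ot_AT$. Then $\bar T$ is torsion, and $\sup\bar T=0$ by \eqref{top}. The minimal free resolution of $R\ot_AX$ has the form
\[
F=(0\to F^0\to F^1\to\cdots\to F^n\to0),
\]
where the $F^i$ have finite rank, $F^0\neq0$, and the matrices of the differential have entries in $\m R$. By \eqref{top} it is enough to show that $\sup(F\otimes_R\bar T)\geq0$.

For a power $q$ of $p$, let $F^{[q]}$ be the complex obtained by raising all these entries to the $q$th power. For a prime $\p$ of $R$, the complex $k(\p)\otimes_RF^{[q]}$ is the base change of $k(\p)\otimes_RF$ along an endomorphism of the field $k(\p)$. Thus $\sup(F^{[q]})_\p=\sup F_\p$ by Nakayama's lemma, and Lemma \ref{support} gives
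\begin{equation}\label{frob}
\sup(F^{[q]}\otimes_R\bar T)=\sup(F\otimes_R\bar T)\quad\text{for all }q.
\end{equation}

Since $\bar T\simeq\RG(\bar T)$, we may represent $\bar T$ by a complex of torsion $R$-modules. Choose a cycle $y\in\bar T^0$ that is not a boundary, and then choose $q$ with $\m^qy=0$. Let $v$ be a basis element of $F^0$. The differential of $F^{[q]}$ has entries in $\m^qR$, so $v\otimes y$ is a cycle of $F^{[q]}\otimes_R\bar T$. As $F^{[q]}$ is zero in negative degrees, taking the coefficient of $v$ is a chain map $F^{[q]}\to R$. The induced map $F^{[q]}\otimes_R\bar T\to\bar T$ sends $v\otimes y$ to $y$. Hence $v\otimes y$ is not a boundary, and \eqref{frob} gives $\sup(F\otimes_R\bar T)\geq0$.

(3) By (2) we may assume that $\HH^0(T)=p\HH^0(T)$. Form the exact triangle
\[
T'\longrightarrow T\xrightarrow{\ p\ }T\longrightarrow T'[1].
\]
Then $T'$ is torsion, $\HH^i(T')=0$ for $i>0$, and there is an exact sequence
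\[
0\to\HH^{-1}(T)/p\HH^{-1}(T)\to\HH^0(T')\to(0:_{\HH^0(T)}p)\to0.
\]
The last module is nonzero because $p\in\m$. So $\HH^0(T')$ is nonzero and killed by $p^2$, whence $\HH^0(T')\neq p\HH^0(T')$. Part (2) applies to $T'$, and the triangle yields
\[
0\leq\sup(X\ot_AT')\leq\sup(X\ot_AT)+1.\qedhere
\]
\end{proof}

\begin{rem}\label{compare}
(1) Theorem \ref{main}(1) contains $(\ddag)$. Indeed, under the hypotheses of $(\ddag)$ the complex $\kappa\ot_AX$ is bounded. It is nonzero by Lemma \ref{torsion}(1), since finite depth means that $X\ot_A\RG(A)\not\simeq0$. All $\HH^i_\m(Y)$ are artinian, so
\[
\lcdim_AY=\cd_AY\leq\cd_A(X\ot_AY)+\fd_\kappa X\leq\lcdim_A(X\ot_AY)+\flatdim_AX.
\]

(2) For $n\leq1$, part (1) puts no condition on $Y$. For $n=2$ it asks only that $\HH^{s-1}_\m(Y)$ be artinian. The examples below have $n=2$, so this condition cannot be omitted.

(3) Equality holds in part (2) when $X=A$.
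\end{rem}

We turn to the examples. They come from the generic complex of length two and ranks $r,2r,r$. The use of Bott's theorem on the exact locus of a generic complex appears in Weyman's work on generic free resolutions \cite{W2}. An earlier instance of local cohomology that behaves differently in characteristic zero, in connection with the homological conjectures, is due to Roberts \cite{R2}.

Fix $V$ and $r$ of one of the following two kinds:
\begin{itemize}
\item $V$ is a field of characteristic zero and $r\geq3$;
\item $V$ is a discrete valuation ring of mixed characteristic and $r=3$.
\end{itemize}
Let $K$ be the fraction field of $V$ and $k$ its residue field. Let $\Phi$ and $\Psi$ be matrices of indeterminates of sizes $2r\times r$ and $r\times2r$, and put
\[
S=V[\Phi,\Psi]/(\text{entries of }\Psi\Phi).
\]
Grade $S$ by $\ZZ^2$, giving degree $(1,0)$ to the entries of $\Psi$ and degree $(0,1)$ to those of $\Phi$. Let $\mathfrak n$ be the ideal generated by these entries and the maximal ideal of $V$. Consider the graded complex
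\[
P=\bigl(0\to S(-1,-1)^r\xrightarrow{\ \Phi\ }S(-1,0)^{2r}\xrightarrow{\ \Psi\ }S^r\to0\bigr)
\]
in cohomological degrees $-2,-1,0$. Let $U\subseteq\Spec S$ be the open subscheme on which both $\Phi$ and $\Psi$ have rank $r$. It is nonempty, and $P$ is locally split exact on $U$. The set $U$ is covered by the non-vanishing loci of the homogeneous elements $\delta\delta'$, where $\delta$ and $\delta'$ are maximal minors of $\Phi$ and $\Psi$. So the $S$-modules $\HH^\ell(U,\OO_U)$ are $\ZZ^2$-graded.

\begin{lem}\label{bott}
Let $0\leq\ell\leq r-2$. The $V$-module $\HH^\ell(U,\OO_U)_{(i,j)}$ is finitely generated for all $(i,j)$, and it is zero when $i+j\leq-r^2$.
\end{lem}
\begin{proof}
A point of $U$ with values in a $V$-algebra amounts to a point $\mathcal S=\operatorname{im}\Phi=\ker\Psi$ of $G_V$, together with isomorphisms $\OO^r\to\mathcal S$ and $\mathcal Q\to\OO^r$. This defines an affine morphism $\pi:U\to G_V$ with $\pi_*\OO_U=\mathcal C(\mathcal Q)\otimes\mathcal C(\mathcal S)$. Taking degrees into account,
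\[
\HH^\ell(U,\OO_U)_{(i,j)}=\HH^\ell(G_V,\mathcal F),\qquad\text{where }\mathcal F=\mathcal C(\mathcal Q)_i\otimes\mathcal C(\mathcal S)_{-j}.
\]
By (S1), $\mathcal F$ is the union of subbundles $0=\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ whose successive quotients are of the form $\mathcal E_{\alpha,\beta}$ with $|\alpha|=i$ and $|\beta|=-j$. Each pair $(\alpha,\beta)$ occurs finitely often. Call such a pair \emph{relevant} if $\HH^\ell(G_V,\mathcal E_{\alpha,\beta})\neq0$.

We first show that a relevant pair satisfies $\HH^\ell(G_K,\mathcal E_{\alpha,\beta})\neq0$. This is clear if $V$ is a field. Otherwise $\ell\leq1$, and by flat base change it suffices to show that $\HH^\ell(G_V,\mathcal E_{\alpha,\beta})$ is torsion-free over $V$. For $\ell=0$ this is clear. For $\ell=1$, the first part of (S2) forces $\alpha_r<\beta_1$, and then the second part gives $\HH^0(G_k,\mathcal E_{\alpha,\beta})=0$. By the long exact sequence, a uniformizer of $V$ acts injectively on $\HH^1(G_V,\mathcal E_{\alpha,\beta})$.

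So (S3) applies to a relevant pair. The integers $a_1>\cdots>a_r$ and $b_1>\cdots>b_r$ are distinct, and at most $r-2$ pairs $(u,v)$ satisfy $a_u<b_v$. It follows that
\[
a_{w+1}>b_w\qquad\text{for }1\leq w\leq r-1.
\]
Otherwise $a_u<b_v$ for all $u>w$ and $v\leq w$, which gives $w(r-w)\geq r-1$ pairs. In particular $a_1$ is the largest of the $2r$ integers and $b_r$ is the smallest. Moreover,
\[
i+j+r^2=\sum_{u=1}^ra_u-\sum_{v=1}^rb_v=(a_1-b_r)+\sum_{w=1}^{r-1}(a_{w+1}-b_w)\geq a_1-b_r>0.
\]

Cohomology on $G_V$ commutes with the union of the $\mathcal F_t$. If $i+j\leq-r^2$, then no pair is relevant, and so $\HH^\ell(G_V,\mathcal F)=0$. In general the $2r$ integers lie in an interval of length $i+j+r^2$, and $\sum_ua_u$ is determined by $i$. Hence only finitely many pairs are relevant. The map $\HH^\ell(G_V,\mathcal F_t)\to\HH^\ell(G_V,\mathcal F_{t+1})$ is then surjective for all large $t$. Thus $\HH^\ell(G_V,\mathcal F)$ is a quotient of some $\HH^\ell(G_V,\mathcal F_t)$, which is finitely generated.
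\end{proof}

\begin{thm}\label{sharp}
Let $A$ be the local ring $S_{\mathfrak n}$ and $X=\Hom_S(P,A)[2]$. Thus $X$ is a minimal complex $0\to A^r\to A^{2r}\to A^r\to0$ in degrees $-2,-1,0$, and $\projdim_AX=2$. There is a torsion complex $Y\in\D^{\mathrm b}(A)$ such that
\[
\sup Y=0,\qquad\inf Y=2-r,\qquad\sup(X\ot_AY)=\inf(X\ot_AY)=-r.
\]
In particular,
\[
\cd_AY=\cd_A(X\ot_AY)+\projdim_AX+(r-2).
\]
So equality occurs in Theorem \ref{main}$(3)$ for every prime $p$, and over every field of characteristic zero the failure of $(\star)$ is unbounded.
\end{thm}
\begin{proof}
Let $W$ be the \v Cech complex of $\OO_U$ for the cover by the elements $\delta\delta'$. It is a bounded complex of graded $S$-modules in non-negative degrees, and $\HH^\ell(W)=\HH^\ell(U,\OO_U)$. The complex $P$ becomes split exact after inverting any $\delta\delta'$, so $P\otimes_SW$ is acyclic.

Let $E_V$ be the injective hull of $k$ over $V$. For a graded $S$-module $M$, let $M^\vee$ be the graded $S$-module with components
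\[
(M^\vee)_{(i,j)}=\Hom_V(M_{(-i,-j)},E_V).
\]
The functor $(-)^\vee$ is exact and faithful. Put $X_0=\Hom_S(P,S)[2]$. Then $X_0\otimes_SW^\vee\cong(P\otimes_SW)^\vee[2]$ is acyclic.

Define $Y_0=\tau^{\geq2-r}(W^\vee)$. Its cohomology consists of the modules $\HH^\ell(U,\OO_U)^\vee$, placed in degree $-\ell$, for $0\leq\ell\leq r-2$. By Lemma \ref{bott} they vanish in all degrees $(i,j)$ with $i+j\geq r^2$. So each of their elements is killed by a power of the ideal generated by the entries of $\Phi$ and $\Psi$. By the same lemma, each graded component embeds in a finite direct sum of copies of $E_V$. So each element is killed by a power of the maximal ideal of $V$ as well. Thus the cohomology of $Y_0$ is $\mathfrak n$-torsion, and localization at $\mathfrak n$ does not change it. Put $Y=(Y_0)_{\mathfrak n}$. It is torsion, and $\sup Y=0$ because $\HH^0(U,\OO_U)\neq0$.

Since $X_0\otimes_SW^\vee$ is acyclic, the truncation triangle gives
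\[
X_0\otimes_SY_0\simeq\bigl(X_0\otimes_S\tau^{\leq1-r}(W^\vee)\bigr)[1].
\]
As $X_0$ is a free complex in non-positive degrees, we get $\sup(X\ot_AY)\leq-r$. On the other hand, Lemma \ref{torsion}(2) applied to $X[-2]$ shows that $X\ot_AY\not\simeq0$ and
\[
\inf(X\ot_AY)=\inf Y-2\geq-r.
\]
Hence both inequalities are equalities. Finally $\cd_A$ agrees with $\sup$ on torsion complexes, which gives the displayed formula.
\end{proof}

On torsion complexes $\lcdim_A$ also agrees with $\sup$. So the same examples show that $(\ddag)$ fails for bounded torsion complexes $Y$.

The rings in Theorem \ref{sharp} grow with $r$. The next result shows that this is unavoidable. It is proved by Serre's reduction to the diagonal \cite{Se}. When $\HH^0(A)$ is regular and either contains a field or is unramified, it removes finite generation from \cite[Proposition 3.7]{Y}.

\begin{prop}\label{diagonal}
Write the completion of $\HH^0(A)$ as a quotient of $Q=C[[t_1,\dots,t_e]]$, where $C$ is a field or a complete discrete valuation ring. For all $X,Y\in\D^-(A)$,
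\[
\cd_AX+\cd_AY\leq\cd_A(X\ot_AY)+\dim Q.
\]
If $\kappa\ot_AX$ is bounded and nonzero, then
\[
\cd_AY\leq\cd_A(X\ot_AY)+\fd_\kappa X+\dim Q-\dim\HH^0(A).
\]
\end{prop}
\begin{proof}
Theorem \ref{main}(1) with $Y=A$ gives $\dim\HH^0(A)\leq\cd_AX+\fd_\kappa X$. So the second inequality follows from the first. For the first, \eqref{top}, \eqref{smash} and faithful flatness allow us to assume that $A=R$ is a complete local ring, and that $X$ and $Y$ are nonzero and torsion.

Choose a non-positive commutative DG-algebra resolution $\tilde R\to R$ whose terms are finitely generated free $Q$-modules, and put $B=\tilde R\otimes_Q\tilde R$. Then $\HH^0(B)=R$. Using semi-free resolutions of $X$ and $Y$ over $\tilde R$, we see that $X\ot_QY$ is a DG $B$-module with $R\ot_B(X\ot_QY)\simeq X\ot_RY$. By \eqref{top},
\[
\sup(X\ot_RY)=\sup(X\ot_QY).
\]

Since $Y$ is torsion, $X\ot_QY\simeq X\ot_{C[t_1,\dots,t_e]}Y$. The latter is the Koszul complex of the $e$ commuting operators $t_i\otimes1-1\otimes t_i$ on $X\ot_CY$. These operators act locally nilpotently on the cohomology of each partial Koszul complex. In particular they are not injective on its top cohomology, so each mapping cone lowers the supremum by at most one. Thus
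\[
\sup(X\ot_QY)\geq\sup(X\ot_CY)-e.
\]
Over $C$, every complex is quasi-isomorphic to its cohomology. If $C$ is a field, then $\sup(X\ot_CY)=\sup X+\sup Y$. If $C$ is a discrete valuation ring, then $\mathrm{Tor}_1^C$ of two nonzero torsion modules is nonzero, so $\sup(X\ot_CY)\geq\sup X+\sup Y-1$. As $\dim Q=e+\dim C$, the first inequality follows.
\end{proof}

\section{\bf Applications}

We now remove finite generation of $Y$ from three standard consequences of IT. In the three propositions below we assume that $\chr\kappa>0$. We put $\varepsilon=0$ if $\HH^0(A)$ has positive characteristic, and $\varepsilon=1$ otherwise.

The first is a New Intersection Theorem with arbitrary coefficients. For $Y\in\D^{\mathrm b}_{\mathrm f}(A)$, compare \cite[Remark 3.4(5)]{Y}.

\begin{prop}\label{nit}
Let $0\not\simeq X\in\D^-_{\mathrm f}(A)$ have finite projective dimension and let $Y\in\D^-(A)$. If $X\ot_AY$ is torsion, then
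\[
\HH^i_\m(Y)=0\quad\text{for }i>\projdim_AX+\sup X+\sup Y+\varepsilon.
\]
\end{prop}
\begin{proof}
One has $\cd_A(X\ot_AY)=\sup(X\ot_AY)\leq\sup X+\sup Y$. Apply Theorem \ref{main}(2) and (3).
\end{proof}

The second is the amplitude inequality for local cohomology. For $Y$ with finitely generated cohomology, see \cite[Corollary 3.3]{Y} and \cite{CFH}.

\begin{prop}\label{amplitude}
Let $0\not\simeq X\in\D^-_{\mathrm f}(A)$ have finite projective dimension. For every $Y\in\D^{\mathrm b}(A)$,
\[
\amp\RG(X\ot_AY)\geq\amp\RG(Y)-\varepsilon.
\]
\end{prop}
\begin{proof}
We may assume that $\RG(Y)\not\simeq0$. This DG-module is bounded, so \eqref{smash} and Lemma \ref{torsion}(2) give
\[
\inf\RG(X\ot_AY)=\inf\RG(Y)-\projdim_AX.
\]
Theorem \ref{main} gives $\sup\RG(X\ot_AY)\geq\sup\RG(Y)-\projdim_AX-\varepsilon$. Now subtract.
\end{proof}

The third is the inequality behind the Bass conjecture. For $Y$ with finitely generated cohomology, see \cite[Proposition 4.6]{Y} and \cite[Main Theorem 2(1)]{FN}. Here $\LL=\RHom_A(\RG(A),-)$ is derived completion.

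\begin{prop}\label{bass}
Assume that $\amp A<\infty$ and that $A$ has a dualizing DG-module. Let $0\not\simeq I\in\D^{\mathrm b}_{\mathrm f}(A)$ with $\injdim_AI<\infty$. For every $Y\in\D^{\mathrm b}(A)$,
\[
\amp\LL(\RHom_A(Y,I))\geq\amp\RG(Y)-\varepsilon.
\]
\end{prop}
\begin{proof}
Let $D$ be a normalized dualizing DG-module and put $X=\RHom_A(I,D)$. Then $0\not\simeq X\in\D^{\mathrm b}_{\mathrm f}(A)$ and $I\simeq\RHom_A(X,D)$. Also $\projdim_AX<\infty$ by \cite[Corollary 2.6]{Y}. Adjunction gives
\[
\LL(\RHom_A(Y,I))\simeq\RHom_A(\RG(X\ot_AY),D)\simeq\RHom_A(\RG(X\ot_AY),\RG(D)).
\]
By \cite[Proposition 7.25 and Theorem 4.10]{S1}, the functor $\RHom_A(-,\RG(D))$ acts on cohomology as Matlis duality over $\HH^0(A)$. So it preserves amplitude, and Proposition \ref{amplitude} applies.
\end{proof}

The examples of Theorem \ref{sharp}, with $I=\RHom_A(X,D)$, show that $\varepsilon=1$ is needed in Propositions \ref{amplitude} and \ref{bass} in mixed characteristic. They also show that no constant works when $\chr\kappa=0$.

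Iversen's inequality $\amp(F\ot_AZ)\geq\amp Z$ holds for $Z\in\D_{\mathrm f}(A)$ when $\amp A<\infty$ and $F\not\simeq0$ is bounded of finite flat dimension, provided that $F$ has finitely generated cohomology or is derived complete; see \cite{I}, \cite[Proposition 4.1]{Y}, \cite{CFH} and \cite[Corollary 4.10]{FN}. Thus completeness can replace finite generation for $F$. Our last result shows that it cannot do so for $Z$.

\begin{cor}\label{iversen}
Let $A$ be the local ring of Theorem \ref{sharp} and $F=P\otimes_SA$. There is a derived complete complex $Z\in\D^{\mathrm b}(A)$ with
\[
\amp(F\ot_AZ)=0\qquad\text{and}\qquad\amp Z=r-2.
\]
\end{cor}
\begin{proof}
Take $X$ and $Y$ as in Theorem \ref{sharp}. Let $E$ be the injective hull of $\kappa$ and put $Z=\Hom_A(Y,E)$. It is derived complete because $Y$ is torsion, and $\amp Z=\amp Y=r-2$. The complex $F\otimes_AZ\cong\Hom_A(X[-2]\otimes_AY,E)$ has cohomology in exactly one degree.
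\end{proof}

\end{document}
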